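\documentclass[10pt,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\err}{\operatorname{err}}
\newenvironment{pf}{\par\emph{Proof:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{MAP estimation on grids via compressed boundaries: An
approximation scheme and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study \emph{maximum a posteriori} (MAP) estimation for Markov
random fields on an $n\times n$ grid, with arbitrary data terms and
with smoothness terms that lie within a factor $W$ of an arbitrary
metric on $k$ labels. The best polynomial-time guarantee previously
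known to us for general metrics, even when $W=1$, is a factor
$O(\log k)$. We prove that the minimum energy can be approximated
within a factor $1+\epsilon$ in time $(nk)^{O(W/\epsilon)}$. The
algorithm is exact max-product on a quadtree, whose variables are
compressed descriptions of the labeling along the sides of squares. Its
analysis rests on a multiscale coding theorem for sequences of bounded
variation in any finite metric space. We then establish two kinds of
limits: (a) on the same grids, the tree-based linear programming
relaxation, and every fixed level of its hypertree refinement, can be
wrong by a factor $\Omega(\log k)$; and (b) under the Gap Exponential
Time Hypothesis, the exponent $1/\epsilon$ is optimal, and on
three-dimensional grids no constant factor is achievable in polynomial
time.

\medskip\noindent\textbf{Keywords:} Approximation scheme; linear
programming relaxation; MAP estimation; Markov random fields;
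max-product algorithm; metric labeling; quadtree.
\end{abstract}

\section{Introduction}

Image restoration, stereo matching, segmentation and motion estimation
are commonly posed as MAP estimation in a Markov random field (MRF) on
the pixel grid~\cite{GG,BVZ}. Each pixel receives one of $k$ labels. A
data term scores the label against the observations, and a smoothness
term charges neighboring pixels for the distance between their labels.
On a tree, the max-product algorithm minimizes such an energy exactly.
On an $n\times n$ grid, exact max-product must pass messages indexed by
the labelings of an entire column, of which there are $k^n$.

Wainwright, Jaakkola and Willsky~\cite{WJW} avoid this cost by writing
the model as a convex combination of trees. They obtain a linear
programming (LP) relaxation and an associated message-passing
algorithm, and they propose hypertrees as the way to tighten both. They
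leave open the range of problems on which these methods succeed. Behind
this lies a more basic question: how accurately can the grid models
that motivate these methods be solved in polynomial time, by any
method?

\subsection{Overview}

This paper answers the question for metric smoothness terms of
comparable strength. Our main result (Theorem~\ref{ThmMain} and
Corollary~\ref{CorPTAS}) is a deterministic polynomial-time
approximation scheme. For every $\epsilon>0$, it returns a
configuration whose energy is at most $1+\epsilon$ times the minimum,
in time $(nk)^{O(W/\epsilon)}$. The label set and its metric are part
of the input, and $W$ bounds the variation in strength among the
smoothness terms. The error is charged to smoothness alone, so the data
terms can be arbitrary.

The idea is to keep the large separators of the grid, but to describe
the labeling on each of them with only $O(\epsilon^{-1}\log nk)$ bits.
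The difficulty is that the errors add up over the $\log n$ scales of a
quadtree. Sampling the labeling at enough points to control this sum,
and naming each sample, gives only a quasi-polynomial algorithm. Our
coding theorem (Theorem~\ref{ThmCode}) removes the extra logarithm for
every metric. It uses two facts. First, a label has only $\log k$ bits
of information in total, so it cannot be expensive to track at many
scales. Second, if the same part of a boundary is expensive at many
scales, then that part is short and can be described coarsely.

We then show that the result cannot be obtained from the relaxations
of~\cite{WJW}. On grids with unit weights, the tree relaxation and each
fixed level of the hypertree hierarchy can underestimate the minimum
energy by a factor $\Omega(\log k)$ (Theorem~\ref{ThmLP}). Under the
Gap Exponential Time Hypothesis (Gap-ETH), the same construction shows
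that our exponent $1/\epsilon$ is optimal up to a constant. It also
rules out polynomial-time ratios of $o(\sqrt{\log nk})$ on
three-dimensional grids (Theorem~\ref{ThmHard}).

\subsection{Notes and related developments}

Minimum cuts solve the problem exactly for two labels~\cite{GPS}, and
for convex penalties on ordered labels~\cite{Ish}. Boykov, Veksler and
Zabih~\cite{BVZ} obtain a factor $2$ for the Potts model. For general
metrics, their factor is twice the ratio of the largest to the smallest
nonzero distance. Kleinberg and Tardos~\cite{KT} named the general
problem \emph{metric labeling}; with the embeddings of~\cite{FRT},
their algorithm has ratio $O(\log k)$. Chekuri et al.~\cite{CKNZ}
obtain this ratio from the LP of~\cite{WJW}, as well as $2+\sqrt2$ for
truncated linear metrics. On general graphs the gap of this LP is
$\Omega(\log k)$~\cite{KKMR}. Such gaps become hardness results under
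the Unique Games Conjecture~\cite{MNRS}, a proof of which was recently
announced~\cite{UG}; we do not use it.

Approximation schemes for planar MRFs that delete a sparse set of edges
appear in~\cite{JS,BBT,FLM}. Their error is a fraction of the total
range of the potentials. This can be far larger than the minimum energy
when the optimal labeling is mostly smooth, so they give no bound on
the ratio studied here.

Several of our tools are borrowed. The shifted quadtree, and the plan
of simplifying a solution along its cuts, are due to
Arora~\cite{Arora}; see also Mitchell~\cite{Mitchell}. The telescoping
sum of ball volumes comes from~\cite{FRT}, and adaptive dyadic
approximation goes back to~\cite{BS}. Summing losses over the scales of
a grid follows~\cite{AKPW}, and our conditional lower bounds are in the
spirit of~\cite{Marx,KNW}.

\subsection{Outline}

Section~\ref{SecPrelim} defines the models and their relaxations.
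Section~\ref{SecCode} proves the coding theorem, and
Section~\ref{SecAlg} builds the algorithm from it.
Section~\ref{SecLimits} contains the lower bounds, and
Section~\ref{SecDisc} discusses what remains open. Two technical lemmas
are proved in the Appendix.

\section{Preliminaries}\label{SecPrelim}

\subsection{Grids and dyadic intervals}

Let $G=(V,E)$ be the nearest-neighbor grid on $\{0,\dots,n-1\}^D$. We
take $D=2$ except in Section~\ref{SecLimits}. Logarithms have base two.
If $N$ is a power of two, then the \emph{dyadic intervals} of
$\{0,\dots,N-1\}$ are obtained by repeated halving. They form a binary
tree with fewer than $2N$ nodes. Repeated quartering of
$\{0,\dots,N-1\}^2$ likewise gives the \emph{quadtree} of dyadic
squares.

\subsection{Markov random fields with metric potentials}

Let $(\X,d)$ be a metric space of $k\ge2$ labels. A pairwise MRF on $G$
is a distribution $p(\x)\propto\exp\{-F(\x)\}$ on $\X^V$, with energy
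\[
F(\x)=\sum_{s\in V}\theta_s(x_s)+\sum_{(s,t)\in E}\theta_{st}(x_s,x_t).
\]
Throughout, we assume that
\begin{equation}\label{EqnUpper}
0\le\theta_{st}(a,b)\le d(a,b)\qquad\text{for all }a,b\in\X .
\end{equation}
The model is \emph{$W$-metric} if in addition $\theta_{st}\ge d/W$ and
$\theta_s\ge0$ for all edges and nodes. The total variation of a
configuration is $\TV(\x)=\sum_{(s,t)\in E}d(x_s,x_t)$.

\begin{example}
Standard choices for $d$ are the Potts metric, a truncated linear
metric, and a distance between colors or displacement vectors. If
$\theta_{st}=w_{st}d$, with weights that differ by a factor at most
$W$, then the model is $W$-metric after rescaling $d$. The
$\theta_{st}$ need not be metrics themselves. For instance, any fixed
finite family of nonnegative potentials that vanish exactly on the
diagonal is $W$-metric for some $W$.\hfill$\diamondsuit$
\end{example}

\subsection{MAP estimation and its relaxations}

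A MAP configuration is a minimizer of $F$. An algorithm has
\emph{ratio} $\rho$ if its output $\hat\x$ always satisfies
$F(\hat\x)\le\rho\min F$. Running times count arithmetic operations on
the tables of $d$ and $\theta$.

For $p\ge2$, the \emph{level-$p$ relaxation} has a distribution
$\tau_U$ on $\X^U$ for each set $U$ of at most $p$ nodes. These
distributions must be consistent under marginalization, and the
objective is the energy evaluated on them. Level two is at least as
tight as the tree relaxation of~\cite{WJW}. Level $p$ is at least as
tight as any convex combination of hypertrees whose clusters have at
most $p$ nodes.

\section{Codebooks for boundary labelings}\label{SecCode}

This section concerns a single row or column. For a sequence
$f:\{0,\dots,N-1\}\to\X$, let $\var(f)=\sum_t d(f(t),f(t+1))$. A
\emph{codebook} is a collection of sets $\C_j\subseteq\X^{2^j}$, for
$0\le j\le\log N$. For a dyadic interval $I$ of length $2^j$, we regard
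the words of $\C_j$ as functions on $I$, and define
\[
\err(f,I)=\min_{y\in\C_j}\frac1{|I|}\sum_{t\in I}d(f(t),y(t)).
\]

\begin{theorem}[Multiscale coding]\label{ThmCode}
Given $(\X,d)$, a power of two $N\ge2$ and $\eta\in(0,1]$, one can list
in time $(Nk)^{O(1/\eta)}$ a codebook such that, for every $f$,
\begin{equation}\label{EqnCode}
\sum_{I\ \mathrm{dyadic}}\err(f,I)\le\eta\,\var(f).
\end{equation}
\end{theorem}

The sum in~\eqref{EqnCode} runs over all scales, and the codebook does
not depend on $f$. If $\eta<1/N$, we can list all $k^N\le k^{1/\eta}$
sequences. We therefore assume that $\eta\ge1/N$. We include the
constant words in the codebook, and assume that $f$ is not constant.

\begin{example}
Let $f(t)=t$, with $d(a,b)=|a-b|$. Cutting each long interval into $m$
equal pieces costs about $\var(f)/m$ per scale, which suggests taking
$m\approx\eta^{-1}\log N$. This is affordable because each label is a
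short step from the previous one, and so takes $O(1)$ bits. Under the
Potts metric a step can take $\log k$ bits, but all steps have the same
size. A general metric mixes these behaviors, and can do so differently
in different parts of $\X$.\hfill$\diamondsuit$
\end{example}

\subsection{The cost of tracking a sequence}

Let $\lambda=\max_t d(f(t),f(t+1))$, and define the \emph{accuracies}
\[
\sigma_l=\Big(\frac32\Big)^{l}\frac{\eta\lambda}{96N},
\qquad l=0,1,2,\dots
\]
Let $L$ be the least index with $\sigma_L\ge N\lambda$. It depends only
on $N$ and $\eta$, and we have $L=O(\log N)$ and $\var(f)<\sigma_L$.

Let $\beta(a,\rho)$ be the number of labels at distance at most $\rho$
from $a$, and set
\[
h_l(a)=\log\frac{\beta(a,27\sigma_l)}{\beta(a,\sigma_l)} .
\]
Since $27\sigma_l\le\sigma_{l+9}$, telescoping gives
$\sum_l h_l(a)\le9\log k$ for each $a$.

Let $\delta(t)=d(f(t-1),f(t))+d(f(t),f(t+1))$, omitting undefined
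terms, so that $\sum_t\delta(t)=2\var(f)$. We define the \emph{weight}
\[
w_l(t)=\delta(t)\sum_{l'=l}^{L}\frac{1+h_{l'}(f(t))}{\sigma_{l'}},
\]
which is zero for $l>L$, and write $w_l(J)=\sum_{t\in J}w_l(t)$. This
weight will bound the number of bits needed to follow $f$ with accuracy
$\sigma_l$. Put $K=L+1+9\log k$. Using
$\sum_{l\le l'}\sigma_l\le3\sigma_{l'}$, we obtain
\begin{equation}\label{EqnPot}
\Phi:=\sum_l\sigma_l\sum_t w_l(t)\le6K\var(f).
\end{equation}
Our budget is $B=2592K/\eta$, which is $O(\eta^{-1}\log Nk)$. Call a
dyadic interval $J$ \emph{$l$-heavy} if $w_l(J)>B$, and
\emph{$l$-light} otherwise.

\subsection{Allocating accuracy}

A single accuracy for all of $I$ is not enough, because one short heavy
subinterval would then cause the same error in each of its ancestors.
Instead, we let the accuracy become coarser as we approach the heavy
part.

Given a dyadic interval $I$ and an index $i\ge0$, set $J_0=I$ and apply
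the first applicable rule below for $j=0,1,\dots$
\begin{enumerate}
\item If $J_j$ is a singleton or is $(i+j)$-light, then stop, and call
$J_j$ the \emph{core}.
\item If both children of $J_j$ are $(i+j)$-heavy, then stop, and call
the pair $(I,i)$ \emph{blocked}.
\item Otherwise, let $S_j$ be an $(i+j)$-light child of $J_j$ (the left
one in case of a tie), and let $J_{j+1}$ be the other child.
\end{enumerate}
The pair $(I,i)$ is \emph{good} if it is not blocked and
$\sum_j w_{i+j}(S_j)\le B$. Otherwise it is \emph{bad}.

\begin{lemma}\label{LemBad}
The sum of $\sigma_i$ over all bad pairs $(I,i)$ is at most $6\Phi/B$.
\end{lemma}

\begin{pf}
Let $w_l=\sum_t w_l(t)$, and recall that
$\sigma_i=(2/3)^j\sigma_{i+j}$.

Suppose first that $(I,i)$ is blocked at step $j$, and put $l=i+j$.
Then $J_j$ has two $l$-heavy children. The $l$-heavy intervals are
closed under taking parents, so there are no more such branching
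intervals than minimal $l$-heavy intervals. The latter are disjoint,
and hence number at most $w_l/B$. The triple $(J_j,l,j)$ determines
$(I,i)$. Consequently, the blocked pairs contribute at most
\[
\sum_l\sigma_l\frac{w_l}{B}\sum_{j\ge0}\Big(\frac23\Big)^j=\frac{3\Phi}{B}.
\]

Every other bad pair satisfies
\[
\sigma_i\le\frac1B\sum_j\Big(\frac23\Big)^j\sigma_{i+j}\,w_{i+j}(S_j).
\]
With $l=i+j$, the interval $S_j$ is $l$-light and has an $l$-heavy
parent. For fixed $l$ such intervals are disjoint, so their weights sum
to at most $w_l$. The triple $(S_j,l,j)$ again determines $(I,i)$. Thus
these pairs also contribute at most $3\Phi/B$.
\end{pf}

A good pair yields a short description, in which $S_j$ is followed with
accuracy $\sigma_{i+j}$.

\begin{lemma}\label{LemEnc}
There is a polynomial-time decoder, whose input is $(\X,d)$, $N$,
$\eta$, an interval length and a bit string, with the following
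property. For every $f$ and every good pair $(I,i)$, some string of
$O(B+\log Nk)$ bits decodes to a word $y$ such that
\[
\frac1{|I|}\sum_{t\in I}d(f(t),y(t))\le24\sigma_i .
\]
\end{lemma}

\begin{pf}
See Appendix~\ref{AppEnc}.
\end{pf}

\subsection{Proof of Theorem~\ref{ThmCode}}

Run the decoder on all strings of the length allowed by
Lemma~\ref{LemEnc}, and let the codebook consist of its valid outputs
and the constant words. This takes time $(Nk)^{O(1/\eta)}$.

For each $I$, let $i(I)$ be the least index for which the pair is good.
It exists because no interval is $(L+1)$-heavy. Either $i(I)=0$, or the
pair $(I,i(I)-1)$ is bad. Lemmas~\ref{LemEnc} and~\ref{LemBad},
together with~\eqref{EqnPot}, give
\begin{align*}
\sum_I\err(f,I)&\le24\sum_I\sigma_{i(I)}
 \le24\Big(2N\sigma_0+\frac32\cdot\frac{6\Phi}{B}\Big)\\
&\le\frac{\eta\lambda}{2}+\frac{1296K}{B}\var(f)\le\eta\,\var(f).
\end{align*}
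\hfill$\blacksquare$

\section{Max-product on a shifted quadtree}\label{SecAlg}

We now replace the energy by an upper bound that max-product can
minimize exactly, and use Theorem~\ref{ThmCode} to show that little is
lost.

\subsection{Upper bounds via interface variables}

Fix $\epsilon\in(0,1]$. Let $\eta=\epsilon/4$, and let $m$ be the least
power of two with $m\ge2/\epsilon$. Let $N/2$ be the least power of two
that is at least $n$. If $m>N/2$, then a column-by-column computation
finds an exact MAP configuration in time $k^{O(m)}\mathrm{poly}(n)$. We
therefore assume that $m\le N/2$.

Given a \emph{shift} $a=(a_1,a_2)\in\{0,\dots,N/2-1\}^2$, translate the
grid by $a$, so that it lies inside $\{0,\dots,N-1\}^2$. We truncate
the quadtree at the squares of side $m$, which we call \emph{blocks}. A
grid edge is \emph{crossing} if its ends lie in different blocks.

The four children of a square of side $2^{j+1}>m$ are separated by four
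segments of length $2^j$, which we call \emph{interfaces}. Each
crossing edge crosses exactly one interface. To each interface of
length $2^j$ we attach a variable with values in $\C_j$. A choice $\y$
of all these variables assigns a label $y_e$ to each crossing edge $e$.

Let $\widehat F_a(\x,\y)$ be obtained from $F(\x)$ by replacing the
potential of each crossing edge $e=(s,t)$ with
\begin{equation}\label{EqnSplit}
d(x_s,y_e)+d(y_e,x_t).
\end{equation}
By~\eqref{EqnUpper} and the triangle inequality,
\begin{equation}\label{EqnDom}
F(\x)\le\widehat F_a(\x,\y)\qquad\text{for all }\x,\y .
\end{equation}

\subsection{Message-passing updates}

Each side of a quadtree square $Q$ lies either on the outer boundary or
inside a single interface. Let $\partial Q$ be the set of at most four
interfaces that contain its sides. The message from $Q$ to its parent
is a table $M_Q(\y_{\partial Q})$. Algorithm~1 gives the updates in
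min-sum form.

\medskip\noindent
\fbox{\parbox{0.95\columnwidth}{%
\textbf{Algorithm 1: Max-product with compressed boundaries}\\[2pt]
For each shift $a$, do the following.
\begin{enumerate}
\item For each block $Q$ and each $\y_{\partial Q}$, let
$M_Q(\y_{\partial Q})$ be the minimum over $\x_Q$ of the sum of all
terms of $\widehat F_a$ that involve a node of $Q$. Here the two terms
in~\eqref{EqnSplit} are counted separately.
\item For each larger square $Q$, from the bottom up, set
\[
M_Q(\y_{\partial Q})=\min\sum_{Q'\text{ child of }Q}M_{Q'}(\y_{\partial Q'}),
\]
where the minimum is over the variables of the four interfaces that
separate the children.
\item Trace back from the root to recover $(\x,\y)$.
\end{enumerate}
Return the $\x$ of least energy over all shifts.}}
\medskip

The four interfaces eliminated in Step~2 occur only in messages below
$Q$. Hence, for each shift, the algorithm minimizes $\widehat F_a$
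exactly.

\subsection{Approximation guarantee}

\begin{theorem}\label{ThmMain}
Suppose that~\eqref{EqnUpper} holds, and let the node potentials be
arbitrary. In time $(nk)^{O(1/\epsilon)}$, Algorithm~1 returns a
configuration $\hat\x$ such that
\[
F(\hat\x)\le F(\x)+\epsilon\,\TV(\x)\qquad\text{for every }\x\in\X^V .
\]
\end{theorem}

\begin{pf}
Each entry in Step~1 is the minimum energy of a model on at most
$m\times m$ nodes, which can be found column by column in time
$k^{O(m)}$. Each application of Step~2 enumerates at most eight
codewords jointly. There are $O(N^2)$ squares and $O(N^2)$ shifts, so
the running time follows from Theorem~\ref{ThmCode}.

Fix $\x$, and choose the shift uniformly at random. Consider the
vertical line between columns $u$ and $u+1$. Let $f$ be the labeling of
column $u$, translated by $a_2$ and extended to $\{0,\dots,N-1\}$ by
repeating its end values. The extension does not change its variation.
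The line consists of interfaces of length $2^j$ precisely when
$2^j\ge m$ and $u+1+a_1$ is an odd multiple of $2^j$. Given $a_2$, this
has probability at most $2^{-j}$. In that case the interfaces
correspond to the dyadic intervals $I$ of length $2^j$, and on each of
them we choose a word that attains $\err(f,I)$. Horizontal lines are
treated in the same way. This defines $\y$.

For a crossing edge $e=(s,t)$, let $s$ be the end in the column or row
that was encoded. By~\eqref{EqnCode}, the expectation of
$\sum_e d(x_s,y_e)$ along one line is at most
\[
\sum_j2^{-j}\sum_{|I|=2^j}|I|\,\err(f,I)\le\eta\,\var(f).
\]
Summing over all lines gives at most $\eta\,\TV(\x)$.

The quantity~\eqref{EqnSplit} is at most $2d(x_s,y_e)+d(x_s,x_t)$, and
the potential that it replaces is nonnegative. Each edge is crossing
with probability $1/m$. Therefore
\[
\mathbb E\,\widehat F_a(\x,\y)\le F(\x)+\Big(2\eta+\frac1m\Big)\TV(\x)
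\le F(\x)+\epsilon\,\TV(\x).
\]
Some shift does at least as well as this average. The claim now follows
from~\eqref{EqnDom} and the exact minimization of $\widehat F_a$.
\end{pf}

\begin{corollary}[Approximation scheme]\label{CorPTAS}
For $W$-metric models on the two-dimensional grid, the ratio
$1+\epsilon$ is achievable deterministically in time
$(nk)^{O(W/\epsilon)}$.
\end{corollary}

\begin{pf}
Such a model satisfies $\TV(\x)\le WF(\x)$. Apply Theorem~\ref{ThmMain}
with $\epsilon/W$ in place of $\epsilon$.
\end{pf}

\emph{Remark:} The proof also shows that
$\min_{a,\x,\y}\widehat F_a(\x,\y)$, as computed for
Corollary~\ref{CorPTAS}, is at most $(1+\epsilon)\min F$. Thus the
algorithm supplies a certified lower bound along with its solution.

\section{Limits of approximation}\label{SecLimits}

All of our lower bounds come from one construction, which places copies
of a Boolean formula at many scales of the grid. A satisfying
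assignment serves all scales at once, whereas an unsatisfiable formula
must be paid for separately at each scale. The resulting models have
$\theta_{st}=d$ and $\theta_s\ge0$, so that $W=1$.

\subsection{Stacking a formula across scales}

Consider a 3-CNF formula. A \emph{layout} of side $r$ in dimension
$D\in\{2,3\}$ assigns to each variable $i$ a connected set
$P_i\subseteq\{1,\dots,r\}^D$ of at least two \emph{cells}. We require
that each cell lies in at most six of these sets. We also require that
each clause has a cell of its own, which lies in $P_i$ for each of its
variables $i$.

A formula with $\mu$ clauses has at most $3\mu$ variables. In two
dimensions it has a layout with $r=3\mu$. Give each variable a row and
each clause a column, and let $P_i$ be the row of $i$ together with the
columns of its clauses.

In three dimensions, suppose that each variable occurs in at most
$\Delta$ clauses. Let $\rho=\lceil\sqrt{3\mu}\,\rceil$ and
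$r=(\Delta+3)\rho$. Give the variables distinct lines parallel to the
first axis, at positions $(y_i,z_i)\in\{1,\dots,\rho\}^2$. Give the
clauses distinct lines at positions $(y_c,z_c)$ in the same way. For
each occurrence of $i$ in $c$, join the two lines by a route within a
plane of constant first coordinate, first along $z=z_i$ and then along
$y=y_c$. Each occurrence shares its value of $z_i$ or $y_c$ with fewer
than $r$ others. We can therefore choose the planes greedily so that
such occurrences use different planes. Let $P_i$ consist of the line of
$i$, its routes, and the lines of its clauses. A cell then lies in at
most $1+2+3$ sets. This is a layout with $r=O(\sqrt{\Delta^2\mu})$.

Fix a layout and a number $q\ge1$ of scales, and let $n=r2^{q-1}$. For
$0\le j<q$, tile the grid by \emph{boxes} of side $r2^j$. Place a copy
of the layout in each box, with cells of side $2^j$. The nodes covered
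by one copy of $P_i$ form a \emph{tube} $T$ of scale $j$. Define
\[
\phi_T(s)=\max\{0,\;2^j-\operatorname{dist}_\infty(s,T)\},
\]
and call $T$ \emph{active} at $s$ if $\phi_T(s)>0$. At most
$6\cdot3^D\le162$ tubes of each scale are active at any node.

An \emph{admissible label} for node $s$ is a vector
\[
\big(s,\;(\xi_T\,\phi_T(s))_T\big),\qquad\xi_T\in\{-1,1\},
\]
whose signs, read as truth values, satisfy every copy of a clause whose
cell contains $s$. There is at most one such copy at each scale. Let
$\X$ be the set of labels that are admissible for some node, with the
$\ell_\infty$ metric $d$. Then
\begin{equation}\label{EqnSize}
n^D\le k\le n^D2^{162q}.
\end{equation}
We set $\theta_{st}=d$. We set $\theta_s=0$ on the labels admissible
for $s$, and $\theta_s=(D+q)n^D$ on all other labels. The model can be
written down in time polynomial in $k$ and the size of the formula.

Each $\phi_T$ changes by at most one along an edge. Hence admissible
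labels of adjacent nodes are at distance at least one, with equality if
their signs agree on all tubes active at both nodes.

\begin{lemma}\label{LemStack}
If the formula is satisfiable, then $\min F=|E|$. If at least $u$
variables must be deleted, together with their clauses, to make it
satisfiable, then
\[
\min F\ge|E|+\frac{uq}{96\,r^D}\,n^D .
\]
\end{lemma}

\begin{pf}
See Appendix~\ref{AppStack}.
\end{pf}

\subsection{Tree and hypertree relaxations}

We use the following result of Grigoriev~\cite{Grig} and
Schoenebeck~\cite{Sch}. For every $t$, there is an unsatisfiable 3-CNF
formula with a distribution on the assignments to each set of at most
$t$ variables. These distributions are consistent under
marginalization, and each is supported on assignments that satisfy all
clauses within its set.

\begin{theorem}\label{ThmLP}
For each $p\ge2$ there is a constant $c_p>0$, and a family of
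$1$-metric models on two-dimensional grids with $k\to\infty$, for which
$\min F$ is at least $c_p\log k$ times the value of the level-$p$
relaxation.
\end{theorem}

\begin{pf}
Take the formula above with $t=162p$, and stack its two-dimensional
layout over $q$ scales. Let $U$ be a set of at most $p$ nodes. For each
box, at most $t$ of its tubes are active at nodes of $U$. Draw their
signs from the corresponding local distribution, independently for
different boxes and scales. This gives admissible labels for the nodes
of $U$, and we let $\tau_U$ be their law. The distributions $\tau_U$
are consistent, and they give every edge cost one. Hence the relaxation
has value at most $|E|\le2n^2$.

On the other hand, Lemma~\ref{LemStack} with $u=1$ gives
$\min F\ge qn^2/(96r^2)$. Here $r$ depends only on $p$, and
$\log k=\Theta(q)$ as $q\to\infty$ by~\eqref{EqnSize}.
\end{pf}

Since the tree relaxation is always within a factor $O(\log k)$ when
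$\theta_{st}=d$~\cite{CKNZ,FRT}, its worst case on grids has the same
order as on general graphs.

\subsection{Running time and dimension}

We assume the following bounded-occurrence form of
Gap-ETH~\cite{Dinur,MR}. There are constants $\alpha,\gamma>0$ and
$\Delta$ for which no algorithm solves the following problem in time
$O(2^{\gamma\mu})$. The input is a 3-CNF formula with $\mu$ clauses, in
which each variable occurs at most $\Delta$ times. The task is to
distinguish satisfiable formulas from those in which every assignment
violates at least $\alpha\mu$ clauses.

\begin{theorem}\label{ThmHard}
Under Gap-ETH, the following statements hold for $1$-metric models.
\begin{enumerate}
\item[(a)] There is a constant $b>0$ such that, for every sufficiently
small $\epsilon>0$, no algorithm achieves ratio $1+\epsilon$ on
two-dimensional grids in time $O((nk)^{b/\epsilon})$.
\item[(b)] No polynomial-time algorithm achieves ratio
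$o(\sqrt{\log nk})$ on three-dimensional grids.
\end{enumerate}
\end{theorem}

\begin{pf}
If every assignment violates $\alpha\mu$ clauses, then
Lemma~\ref{LemStack} applies with $u=\alpha\mu/\Delta$. Both of our
layouts have $r=O(\mu^{1/(D-1)})$, and $|E|\le Dn^D$. Thus the minimum
energies in the two cases differ by a factor at least
\[
1+c\,q/\mu^{1/(D-1)},
\]
where $c>0$ depends only on $\alpha$ and $\Delta$.
By~\eqref{EqnSize}, we have $nk=2^{\Theta(q)}\mathrm{poly}(\mu)$.

(a) Take $D=2$ and $q=\lceil2\epsilon\mu/c\rceil$. An algorithm with
ratio $1+\epsilon$ then separates the two cases. For fixed $\epsilon$,
building the model and running the algorithm takes time
$2^{O((\epsilon+b)\mu)}\mathrm{poly}(\mu)$. This contradicts Gap-ETH
when $\epsilon$ and $b$ are small enough.

(b) Take $D=3$ and $q=\lfloor c'\mu\rfloor$. Choose $c'>0$ so small
that building the model and running the given algorithm takes time
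$O(2^{\gamma\mu})$. The two cases now differ by a factor
$\Omega(\sqrt\mu)=\Omega(\sqrt{\log nk})$, so the algorithm separates
them for large $\mu$.
\end{pf}

\section{Discussion}\label{SecDisc}

We have shown that the metric MRFs of low-level vision can be optimized
to any fixed relative accuracy in polynomial time, whatever the label
metric. Under Gap-ETH the exponent for $W=1$ is $\Theta(1/\epsilon)$,
and the result does not extend to three dimensions. The comparison with
Theorem~\ref{ThmLP} indicates what the hypertree hierarchy lacks. Its
clusters describe a few nodes exactly, whereas the errors in our
examples involve many nodes at many scales. A message of comparable
size that describes a long boundary approximately can control them.

Our results have two limitations. First, the constant in the exponent
is large, and Algorithm~1 is not proposed as a practical method. It
would be of interest to use small adaptive codebooks within
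tree-reweighted message-passing. Second, Corollary~\ref{CorPTAS} needs
edge strengths of bounded ratio. For arbitrary weights,
Theorem~\ref{ThmMain} gives only an additive guarantee. We do not know
whether metric labeling has a polynomial-time approximation scheme in
that setting, or on all planar graphs. We also leave open whether the
ratio $O(\sqrt{\log nk})$ can be attained in three dimensions.

\appendix

\subsection{Proof of Lemma~\ref{LemEnc}}\label{AppEnc}

\emph{Pieces and runs:} Let the descent for $(I,i)$ end at the core
$J_p$. If the core is a singleton, we record its label exactly. The
\emph{pieces} are the intervals $S_j$, with index $i+j$, together with
the core, with index $i+p$, if it is not a singleton. In that case the
core is $(i+p)$-light. Writing $l(t)$ for the index of the piece that
contains $t$, and summing over all pieces, we therefore have
\begin{equation}\label{EqnTotal}
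\sum_t w_{l(t)}(t)\le2B .
\end{equation}
We traverse the pieces in two \emph{runs}. The first goes from the left
end of $I$ to the right, and includes the core if it is a piece. The
second goes from the right end to the left through the remaining
pieces. The index is nondecreasing along each run.

A header records two labels at distance $\lambda$, the index
$i\le L+1$, the directions taken in the descent, the first label of
each run, and the label of a singleton core. It has $O(\log Nk)$ bits,
and it determines the pieces and their accuracies.

\emph{Nets:} For each accuracy $\sigma_l$, scan the labels in order of
nonincreasing $\beta(\cdot,3\sigma_l)$, breaking ties in a fixed way.
Keep a label if it is farther than $6\sigma_l$ from all labels kept so
far. The closed balls of radius $3\sigma_l$ around the kept labels are
disjoint. Moreover, each label $a$ has a kept label $\pi_l(a)$ with
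\[
d(a,\pi_l(a))\le6\sigma_l,\qquad
\beta(\pi_l(a),3\sigma_l)\ge\beta(a,3\sigma_l).
\]

\emph{Updates:} Along a run we maintain a current label, which starts
at the exact value of $f$, and an accumulator $A$, which starts at
zero. On moving to position $t$, we add the jump of $f$ to $A$. If now
$A\ge\sigma_{l(t)}$, we make an \emph{update}: the current label
becomes $\pi_{l(t)}(f(t))$, and $A$ is reset to zero. Because the index
is nondecreasing, after each position $t$ has been processed we have
$A<\sigma_{l(t)}$, and the current label is within $7\sigma_{l(t)}$ of
$f(t)$.

Consider an update at $t$, and write $l=l(t)$ and $\sigma=\sigma_l$. We
have $l<L$, since $\sigma\le A\le\var(f)<\sigma_L$. Let $R$ be the set
of positions entered since the previous update or the start of the run,
including $t$. Let $w=\sum_{t'\in R}w_{l(t')}(t')$. Every $t'\in R$ has
$l(t')\le l$, and $\sum_{t'\in R}\delta(t')\ge A\ge\sigma$. Keeping
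only the term with index $l$ in each weight gives
\begin{equation}\label{EqnStretch}
w\ge1+\min_{t'\in R}h_l(f(t')).
\end{equation}
We claim that the update can be encoded in at most $6w$ bits.

Let $a$ and $b$ be the old and new current labels, and let
$z=\lceil A/\sigma\rceil$. Then $d(a,f(t))\le(z+6)\sigma$ and
$d(a,b)\le(z+12)\sigma$. We write $z$ in unary. By disjointness of the
balls, the numbers $\beta(b',3\sigma)/\beta(a,(z+15)\sigma)$ sum to at
most one over all kept labels $b'$ within $(z+12)\sigma$ of $a$. A
Shannon code for these numbers identifies $b$. The total length is at
most
\begin{equation}\label{EqnBits}
z+1+\log\frac{\beta(f(t),(2z+21)\sigma)}{\beta(f(t),3\sigma)} .
\end{equation}
Let $g$ be the jump on entering $t$, so that $A<\sigma+g$. There are
two cases.

Suppose that $g<\sigma$. Then $z\le2$, and every $t'\in R$ satisfies
$d(f(t'),f(t))<2\sigma$. It follows that
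$\beta(f(t),25\sigma)\le\beta(f(t'),27\sigma)$ and
$\beta(f(t),3\sigma)\ge\beta(f(t'),\sigma)$. Hence~\eqref{EqnBits} is
at most $3+h_l(f(t'))$ for every $t'\in R$. This is at most $3w$
by~\eqref{EqnStretch}.

Suppose instead that $g\ge\sigma$. Then $z<g/\sigma+2$, so that
$z+1\le4g/\sigma\le4w_l(t)$ and $(2z+21)\sigma\le27g$. Let $l^*\ge l$
be the least index with $\sigma_{l^*}\ge g$. We have $l^*\le L$, and
$\sigma_{l'}\le3g/2$ for $l\le l'\le l^*$. By telescoping,
\[
\log\frac{\beta(f(t),27g)}{\beta(f(t),\sigma)}
\le\sum_{l'=l}^{l^*}h_{l'}(f(t))\le\frac32\,w_l(t).
\]
Thus~\eqref{EqnBits} is at most $6w_l(t)\le6w$, which proves the claim.

The sets $R$ are disjoint. By~\eqref{EqnTotal} and~\eqref{EqnStretch},
there are at most $2B$ updates, and they take at most $12B$ bits in
total.

\emph{Positions:} We do not record the exact positions of the updates.
For a piece $S$ with index $l$, let $v_S$ be the variation of $f$
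inside $S$. Let $c_S$ be the smaller of $|S|$ and the least power of
two that is at least $\max\{1,v_S/\sigma_l\}$. If $l\le L$, then
$v_S/\sigma_l\le w_l(S)$; if $l>L$, then $v_S/\sigma_l<1$. In either
case $c_S\le1+2w_l(S)$, so that $\sum_Sc_S=O(B+\log N)$. Split $S$ into
$c_S$ equal \emph{segments}. On each segment, let $y$ be the current
label just after its first position has been processed.

For each run, we write the following events in order of occurrence,
with two bits to indicate the type:
\begin{enumerate}
\item the start of a piece, followed by $c_S$ in unary;
\item an update, followed by its code;
\item the start of a segment.
\end{enumerate}
Events at the same position are written in the order listed, and the
run ends with the start of its last segment. The decoder always knows
the current piece, and hence the accuracy, so it can reconstruct $y$.
The whole string has $O(B+\log Nk)$ bits.

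\emph{Error:} At a position $t$ in a piece $S$ with index $l$, the
distance $d(f(t),y(t))$ is at most $7\sigma_l$ plus the variation of
$f$ inside the segment of $t$. These variations contribute nothing if
$c_S=|S|$. Otherwise they contribute at most
$(|S|/c_S)v_S\le|S|\sigma_l$ in total. The average error on $S$ is
therefore at most $8\sigma_l$. Since $|S_j|=2^{-j-1}|I|$ and
$|J_p|=2^{-p}|I|$, the average error on $I$ is at most
\[
8\sigma_i\Big[\frac12\sum_{j\ge0}\Big(\frac34\Big)^j
+\Big(\frac34\Big)^p\Big]\le24\sigma_i .
\]
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{LemStack}}\label{AppStack}

Since $u\le6r^D$ and $|E|\le Dn^D$, a single inadmissible label costs
more than either bound in the lemma. It suffices to consider
configurations of admissible labels, all of which have energy at least
$|E|$. Given a satisfying assignment, we use its signs on all tubes,
and every edge costs exactly one. This proves the first claim.

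For the second claim, fix a configuration and a scale $j$, and put
$a=2^j$. An edge is a \emph{break} of a tube $T$ if both of its ends
lie in $T$ and they give $T$ opposite signs. Call a tube of scale $j$
\emph{coherent} if it has fewer than $a^{D-1}/16$ breaks.

Let $Z$ be the union of two adjacent cells of a coherent tube. Let
$Z_+$ and $Z_-$ be its nodes of each sign, and suppose that $g$ edges
join these two sets. Join each ordered pair of nodes of $Z$ by the path
that corrects their coordinates in order. Each edge lies on at most
$2a|Z|$ of these paths, so $|Z_+||Z_-|\le2a|Z|g$. The smaller of the
two sets therefore has at most $4ag<a^D/4$ nodes. Since the cells of a
tube are connected, a coherent tube has one sign that occupies more
than three quarters of each of its cells.

Now consider a clause whose tubes in some box are all coherent. Some
node in its cell carries the majority signs of all these tubes, of
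which there are at most three. The label of that node is admissible, so
the majority signs satisfy the clause. Deleting the variables of the
incoherent tubes thus leaves a satisfiable formula. It follows that
each box has at least $u$ incoherent tubes.

Let $E_j$ be the set of edges that are breaks at scale $j$. An edge
lies in at most six tubes of this scale, so
\[
|E_j|\ge\Big(\frac n{ra}\Big)^D\frac{u\,a^{D-1}}{96}
=\frac{u\,n^D}{96\,r^D\,2^j}.
\]
An edge in $E_j$ costs at least $2^{j+1}$. Applying this to the largest
$j$ for which $e\in E_j$, we see that each edge $e$ costs at least
$1+\sum_{j:\,e\in E_j}2^j$. The energy is therefore at least
\[
|E|+\sum_{j=0}^{q-1}2^j|E_j|\ge|E|+\frac{uq}{96\,r^D}\,n^D .
\]
\hfill$\blacksquare$

\end{document}
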